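\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sfr}{\mathfrak{S}}
\newcommand{\Tfr}{\mathfrak{T}}
\newcommand{\Ufr}{\mathfrak{U}}
\newcommand{\Wfr}{\mathfrak{W}}
\newcommand{\Xfr}{\mathfrak{X}}
\newcommand{\Yfr}{\mathfrak{Y}}
\newcommand{\StkFan}{\mathsf{StkFan}}
\newcommand{\TStk}{\mathsf{TStk}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
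\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{A Short Proof of the Classification of Toric Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nolan recently proved that toric Artin stacks, with arbitrary diagonalizable generic stabilizer, form a 2-category equivalent to a 2-category of stacky fans.
We give a short proof of this theorem.
We present the dense stacky torus as a quotient of one torus by another and divide the toric stack by the first of these.
An \'etale slice of the resulting stack is then automatically a Zariski chart, and morphisms between charts can be read off from the units on an affine toric variety.
The argument avoids the theory of toric categories, rigidification, and the cohomological classification of gerbes.
It also extends the theorem to positive characteristic.
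\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic.
This paper concerns the following objects, in the generality of \cite{Nol}.

\begin{dfn}\label{dfn:toric}
A \emph{stacky torus} is a commutative group stack isomorphic to $[T_0/T_1]$ for some homomorphism of tori $T_1\to T_0$.
A \emph{toric stack} consists of:
\begin{itemize}
\item a normal algebraic stack $\Xfr$ of finite type over $k$, with affine diagonal and diagonalizable geometric stabilizers;
\item a stacky torus $\Tfr$ acting on $\Xfr$; and
\item an equivariant open immersion $j:\Tfr\to\Xfr$ with dense image.
\end{itemize}
\end{dfn}

The map $T_1\to T_0$ is arbitrary, so every product $T\times BD$ with $T$ a torus and $D$ diagonalizable is a stacky torus.
For instance, $B\mu_n=[\GG_m/\GG_m]$ for the $n$th power map.

Toric stacks form a 2-category $\TStk$.
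Nolan defines a combinatorial 2-category $\StkFan$ of stacky fans and a \emph{geometrization} functor from it to $\TStk$.
We recall these below, and we prove:

\begin{thm}[{\cite[\S 11]{Nol} in characteristic zero}]\label{thm:main}
Geometrization is an equivalence of 2-categories $\Xfr_{-}:\StkFan\to\TStk$.
\end{thm}

\subsection{What was known before?}

Borisov, Chen, and Smith \cite{BCS} built smooth toric Deligne--Mumford stacks from stacky fans, and Iwanari \cite{Iwa} and Fantechi, Mann, and Nironi \cite{FMN} characterized these stacks intrinsically.
Gillam and Molcho \cite{GM} classified separated toric Deligne--Mumford stacks with trivial generic stabilizer, using data introduced by Tyomkin \cite{Tyo}.
Geraschenko and Satriano studied toric Artin stacks in \cite{GS1,GS2}.
Their global characterization needed a correction in the singular case (see \cite{GM,GSerr}).
Their local theorem \cite[Theorem 4.5]{GS2} describes the toric stacks whose dense torus is trivial.

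The only earlier proof of Theorem \ref{thm:main} that we know is Nolan's.
It obtains full faithfulness from a theory of toric categories, a Gale duality for them, and a reconstruction of toric categories from quasicoherent sheaves.
For essential surjectivity it rigidifies $\Xfr$, divides by the remaining torus, and applies \cite[Theorem 4.5]{GS2} together with the slice theorem of Alper, Hall, and Rydh \cite{AHR}.
It then recovers $\Xfr$ by classifying gerbes on the quotient, which takes a spectral sequence and known results on the \'etale cohomology of toric varieties.
Nolan singles out this last step as the reason for his hypotheses on $k$, and leaves open whether they can be weakened.

\subsection{What makes a shorter proof possible?}

We use three observations.
\begin{enumerate}
\item A 2-morphism is determined by its restriction to the dense torus.
So equivariance is a property of a toric morphism, and all coherence conditions hold automatically (Corollary \ref{cor:property}).
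\item If $\Tfr=[T_0/T_1]$, then $[\Xfr/T_0]$ has the dense open point $BT_1$.
Since $T_1$ is connected, this point has no nontrivial connected finite \'etale cover, which forces an \'etale slice to be an open immersion (Proposition \ref{prop:charts}).
The generic stabilizer is never removed, so there is no gerbe to restore.
\item On the affine toric variety that covers a chart, every torsor under a torus is trivial.
A morphism of charts therefore amounts to a tuple of monomials, and the exponents form a morphism of stacky cones (Proposition \ref{prop:cones}).
\end{enumerate}

Our one deep input is the general slice theorem of \cite{AHR}, stated as Theorem \ref{thm:AHR}, on which the proof in \cite{Nol} also depends.
From \cite{Nol} we take only definitions, and we use no theorem of \cite{GS2} or any other result about toric stacks.
We do not reprove Nolan's Gale duality theorem or his applications.

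\subsection{Which ideas are borrowed?}

Dividing by a torus, taking an \'etale slice, and showing that it is toric and Zariski open is the strategy of \cite[\S 4]{GS2}.
Resolving the cocharacter group by two lattices goes back to \cite{BCS}.
Checking coherence on the dense torus appears, for separated Deligne--Mumford stacks, in \cite[Propositions 1.2 and 3.3]{FMN}.
For trivial dense tori, Proposition \ref{prop:cones} is a form of the familiar description of maps between Artin cones; compare \cite[\S 5]{Ols} and \cite[\S 6]{CCUW}.
Our passage from cones to fans is the usual one, as in \cite{Nol} and, for toric prevarieties, in \cite{ANH} and \cite[\S 4]{Pay}.

\subsection{Organization}

Part \ref{part:objects} describes $\StkFan$, $\TStk$, and $\Xfr_{-}$ in coordinates, and checks that they agree with those of \cite{Nol}.
Part \ref{part:equivalence} contains the proof: Section \ref{sec:charts} produces charts, and Section \ref{sec:proof} computes morphisms and glues.

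\subsection{Conventions and notation}

\begin{itemize}
\item A \emph{lattice} is a finitely generated free abelian group.
One letter denotes both a map of lattices $L\to L'$ and the map of tori $L\otimes\GG_m\to L'\otimes\GG_m$.
We write lattices additively and tori multiplicatively.
\item A map from a monoid $P$ to an abelian group is identified with its extension to $P^\gp$.
\item All 2-morphisms are invertible, and $\Map$ denotes a groupoid of 1-morphisms.
Fibers of functors between groupoids are homotopy fibers.
\item Actions of group stacks are as in \cite[Appendix B]{FMN}.
\item Primed symbols denote the data attached to primed objects.
\end{itemize}

\subsection{AI disclosure}

This paper was written by an AI model.

\part{Fans and stacks in coordinates}\label{part:objects}

\section{A reminder on affine toric varieties}

A \emph{sharp toric monoid} $P$ is the monoid of lattice points of a full-dimensional, strongly convex, rational polyhedral cone.
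The lattice is then $P^\gp$.
Put
\[
P^\vee=\Hom(P,\NN),\qquad T_P=P^\gp\otimes\GG_m,\qquad U_P=\Spec k[P^\vee].
\]
We use the following textbook facts.
See \cite[Chapters 1, 3 and Proposition 4.2.2]{CLS}, and \cite[Chapter I]{KKMS} for the theory in arbitrary characteristic.
\begin{enumerate}
\item[(T1)] The $U_P$ are exactly the normal affine toric varieties with a fixed point.
The only invariant open subset containing that point is $U_P$.
\item[(T2)] The nonempty invariant affine opens of $U_P$ are indexed by the faces $F\subset P$, compatibly with inclusion and intersection.
Call them $U_{P,F}$.
There is a splitting $T_P=T_F\times T'$, and it gives $U_{P,F}=U_F\times T'$.
\item[(T3)] A homomorphism $u:T_P\to T_{P'}$ extends to $U_P\to U_{P',F}$ if and only if $u(P)\subset F$.
\item[(T4)] Let $T$ and $G$ be tori.
Every $G$-torsor on $U_P\times T$ is trivial.
Every morphism $T_P\times T\to G$ is a constant times a homomorphism, and it extends to $U_P\times T$ if and only if it is independent of the first variable.
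\end{enumerate}

\section{Stacky fans}

\subsection{Complexes, cones, and fans}

By a \emph{complex} we mean a map of lattices $N=(d:N_1\to N_0)$.
Complexes form a 2-category.
Its 1-morphisms are the chain maps $\phi=(\phi_1,\phi_0):N\to N'$.
Its 2-morphisms $\phi\Rightarrow\psi$ are the \emph{homotopies}, that is, the maps $\theta:N_0\to N_1'$ with $\psi_0-\phi_0=d'\theta$ and $\psi_1-\phi_1=\theta d$.

\begin{dfn}
A \emph{cone over $N$} is a pair $K=(P,b)$, where $P$ is a sharp toric monoid and $b:P\to N_0$ is a homomorphism.
For a chain map $\phi:N\to N'$ and a cone $K'$ over $N'$, set
\[
\Hom_\phi(K,K')=\{(u:P\to P',\ h:P\to N_1')\mid \phi_0b=b'u+d'h\},
\]
where $u$ and $h$ are homomorphisms.
If $(u',h')$ lies over $\phi'$, the composite is
\[
(u',h')\circ(u,h)=(u'u,\ h'u+\phi_1'h).
\]
\end{dfn}

Taking $\phi=\id$ makes the cones over $N$ into a category.
A face $F\subset P$ gives a cone $K|F=(F,b|_F)$ and a morphism $K|F\to K$ with $h=0$.

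\begin{dfn}\label{dfn:fan}
A \emph{stacky fan} $\Sigma$ consists of a complex $N$, a nonempty finite poset $|\Sigma|$ with binary meets, and a functor $\sigma\mapsto K_\sigma=(P_\sigma,b_\sigma)$ from $|\Sigma|$ to cones over $N$.
For $\tau\le\sigma$ the map $P_\tau\to P_\sigma$ must be an isomorphism onto a face, and this must identify $|\Sigma|_{\le\sigma}$ with the poset of faces of $P_\sigma$.

For a chain map $\phi:N\to N'$, an element $a\in\Hom_\phi(\Sigma,\Sigma')$ is an order-preserving map $|a|:|\Sigma|\to|\Sigma'|$ together with morphisms
\[
a_\sigma=(u_\sigma,h_\sigma)\in\Hom_\phi(K_\sigma,K'_{|a|(\sigma)}),
\]
natural in $\sigma$, such that
\begin{equation}\label{eq:dense}
u_\sigma(P_\sigma)\text{ lies in no proper face of }P'_{|a|(\sigma)}.
\end{equation}
\end{dfn}

A homotopy $\theta:\phi\Rightarrow\psi$ gives a bijection $\theta_*:\Hom_\phi(\Sigma,\Sigma')\to\Hom_\psi(\Sigma,\Sigma')$, which replaces $h_\sigma$ by $h_\sigma+\theta b_\sigma$.
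(In the naturality square for $\tau\le\sigma$, both composites change by $\theta b_\tau$.)
The 1-morphisms of $\StkFan$ are the pairs $(\phi,a)$, and the 2-morphisms $(\phi,a)\Rightarrow(\psi,a')$ are the homotopies with $\theta_*a=a'$.
Thus the fiber of $\Map(\Sigma,\Sigma')\to\Map(N,N')$ over $\phi$ is the set $\Hom_\phi(\Sigma,\Sigma')$.

\subsection{Comparison with Nolan's stacky fans}

In \cite[\S 6]{Nol} the place of $N$ is taken by a strictly commutative Picard groupoid $\mathcal N$ whose $\pi_0$ is finitely generated and whose $\pi_1$ is a lattice.
A complex gives such a groupoid, with objects $N_0$ and arrows $n_1:n\to n+dn_1$ for $n_1\in N_1$.
By Deligne \cite[Corollaire 1.4.17]{Del}, this is an equivalence between the two 2-categories.

A homomorphism $b:P\to\mathcal N$ extends to $P^\gp$, uniquely up to unique isomorphism, by $p-p'\mapsto b(p)-b(p')$.
It is therefore represented by a chain map from $(0\to P^\gp)$ to $N$, that is, by a cone over $N$.
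The datum $h$ is the 2-isomorphism $b'u\Rightarrow\phi b$ that belongs to a morphism of monoids over $\mathcal N'$.
Nolan's subcones are the sets $|\Sigma|_{\le\sigma}$, so his intersection axiom asks for meets, and \eqref{eq:dense} is his density condition.
Hence our $\StkFan$ is his, with each $\mathcal N$ presented by a complex.

\section{Stacky tori and toric morphisms}

\subsection{Homomorphisms of stacky tori}

For a complex $N$, put $T_i=N_i\otimes\GG_m$ and $\Tfr_N=[T_0/T_1]$, where $t\cdot z=d(t)z$.
This is the stack of homomorphisms from the Picard groupoid of the dual complex to $B\GG_m$, so our stacky tori are those of \cite[\S 7.1]{Nol}.

\begin{lem}\label{lem:tori}
The functor from $\Map(N,N')$ to the groupoid $\Map(\Tfr_N,\Tfr_{N'})$ of homomorphisms is an equivalence.
\end{lem}

\begin{proof}
Let $\phi$ and $\psi$ be chain maps.
An isomorphism between the induced morphisms of stacks is a morphism of schemes $\theta:T_0\to T_1'$ such that
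\[
\psi_0(z)=d'(\theta(z))\,\phi_0(z)\quad\text{and}\quad\theta(d(t)z)\,\phi_1(t)=\psi_1(t)\,\theta(z).
\]
It is monoidal exactly when $\theta$ is a homomorphism, and then these equations say that $\theta$ is a homotopy.

Now let $\Phi:\Tfr_N\to\Tfr_{N'}$ be any homomorphism.
The group $T_0\times_{\Tfr_{N'}}T_0'$ is a commutative extension of $T_0$ by $T_1'$, so it is a torus and the extension splits.
A splitting lifts $\Phi$ to a homomorphism $\phi_0:T_0\to T_0'$.
This induces a map $\phi_1:T_1\to T_1'$ between the kernels of $T_0\to\Tfr_N$ and $T_0'\to\Tfr_{N'}$, and $(\phi_1,\phi_0)$ induces $\Phi$ on the quotients.
\end{proof}

\subsection{Restriction to the dense torus}

Let $\Sfr^\circ\subset\Sfr$ be an open substack.
An \emph{extension} of $g:\Sfr^\circ\to\Yfr$ to $\Sfr$ is a morphism $f:\Sfr\to\Yfr$ together with an isomorphism $\alpha:f|_{\Sfr^\circ}\cong g$.
Isomorphisms of extensions must respect $\alpha$.

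As in \cite[\S 7.3]{Nol}, a 1-morphism $\Xfr\to\Xfr'$ in $\TStk$ consists of a homomorphism $\phi:\Tfr\to\Tfr'$, an extension $(f,\alpha)$ of $j'\phi$ to $\Xfr$, and a $\phi$-equivariant structure on $f$ for which $\alpha$ is equivariant.
A 2-morphism is a pair of isomorphisms, one between the homomorphisms $\phi$ and one between the morphisms $f$, compatible with the remaining data.

\begin{lem}\label{lem:rigid}
Let $f,g:\Sfr\to\Yfr$ be morphisms of algebraic stacks, with $\Sfr$ reduced and $\Yfr$ having affine diagonal.
Let $\eta$ be an isomorphism between $f$ and $g$ over a dense open $\Sfr^\circ\subset\Sfr$.
\begin{enumerate}
\item The isomorphism $\eta$ extends to $\Sfr$ in at most one way.
\item It extends if its pullback along some smooth surjection $\Sfr'\to\Sfr$ extends.
\end{enumerate}
\end{lem}

\begin{proof}
Isomorphisms $f\cong g$ are sections of the affine morphism $\Isom(f,g)\to\Sfr$.
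Two sections agree on a closed substack, which is all of $\Sfr$ if it contains $\Sfr^\circ$.
This proves (1).
The stack $\Sfr'\times_\Sfr\Sfr'$ is reduced and the preimage of $\Sfr^\circ$ is dense in it.
So by (1) the section over $\Sfr'$ has equal pullbacks to this stack, and it descends.
\end{proof}

\begin{cor}\label{cor:property}
Let $\Xfr$ and $\Xfr'$ be toric stacks, with $\Tfr=\Tfr_N$.
The fiber of $\Map(\Xfr,\Xfr')\to\Map(\Tfr,\Tfr')$ over $\phi$ is equivalent to a set, which we call $\Hom_\phi(\Xfr,\Xfr')$.
It consists of the isomorphism classes of those extensions $(f,\alpha)$ of $j'\phi$ for which the isomorphism
\[
f(t\cdot x)\cong\phi(t)\cdot f(x),
\]
defined by $\alpha$ on $T_0\times\Tfr$, extends to $T_0\times\Xfr$.
\end{cor}

\begin{proof}
An equivariant structure is an isomorphism of the displayed form on $\Tfr\times\Xfr$, and equivariance of $\alpha$ prescribes it on $\Tfr\times\Tfr$.
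By Lemma \ref{lem:rigid} the prescribed isomorphism extends in at most one way, and it extends if and only if it does so on $T_0\times\Xfr$.
The associativity and unit axioms are equalities of 2-morphisms, as is compatibility with an isomorphism of extensions.
They hold when $x$ lies in $\Tfr$, hence everywhere.
Finally, extensions have no nontrivial automorphisms, again by Lemma \ref{lem:rigid}(1).
\end{proof}

Cocycle conditions are automatic for the same reason.
So toric morphisms over $\phi$, given on nonempty invariant opens that cover $\Xfr$, glue uniquely as soon as their classes agree on overlaps.

\section{Geometrization via quotients}

\subsection{The stack of a cone}

\begin{cons}\label{cons:cone}
Let $K=(P,b)$ be a cone over $N$.
Put
\[
V_K=U_P\times T_0,\qquad G_K=T_P\times T_1,\qquad \Xfr_K=[V_K/G_K],
\]
where the action is
\begin{equation}\label{eq:action}
(s,t)\cdot(x,z)=(s^{-1}x,\ b(s)d(t)z).
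\end{equation}
The stacky torus $\Tfr_N$ acts by multiplication on $z$ and $t$.
The map $z\mapsto(1,z)$ identifies it with the dense open substack $[(T_P\times T_0)/G_K]$.
As $V_K$ is normal and affine and $G_K$ is a torus, $\Xfr_K$ is a toric stack.

A morphism $(u,h)\in\Hom_\phi(K,K')$ gives maps $V_K\to V_{K'}$ and $G_K\to G_{K'}$ by
\begin{equation}\label{eq:maps}
(x,z)\mapsto(u(x),\phi_0(z)),\qquad (s,t)\mapsto(u(s),h(s)\phi_1(t)).
\end{equation}
These respect \eqref{eq:action} because $\phi_0b=b'u+d'h$.
They define an element of $\Hom_\phi(\Xfr_K,\Xfr_{K'})$, compatibly with composition.
For a homotopy $\theta:\phi\Rightarrow\psi$, the map
\begin{equation}\label{eq:homotopy}
V_K\to G_{K'},\qquad (x,z)\mapsto(1,\theta(z))
\end{equation}
is a 2-morphism from the geometrization of $(u,h)$ to that of $(u,h+\theta b)$.
\end{cons}

\begin{lem}\label{lem:opens}
Let $K=(P,b)$ be a cone.
\begin{enumerate}
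\item Any cover of $\Xfr_K$ by invariant opens has $\Xfr_K$ as a member.
\item For each face $F\subset P$, the map $\Xfr_{K|F}\to\Xfr_K$ is an open immersion.
This identifies the faces of $P$ with the nonempty invariant opens of $\Xfr_K$ whose inclusion is affine, compatibly with inclusion and intersection.
\item The geometrization of $(u,h):K\to K'$ lands in $\Xfr_{K'|F}$ if and only if $u(P)\subset F$.
\end{enumerate}
\end{lem}

\begin{proof}
The invariant opens of $\Xfr_K$ are the substacks $[(U\times T_0)/G_K]$ with $U\subset U_P$ open and invariant.
The inclusion is affine exactly when $U$ is.
For $U=U_{P,F}=U_F\times T'$, cancelling the free action of $T'$ identifies this substack with $\Xfr_{K|F}$.
The three claims now follow from (T1), (T2), and (T3).
\end{proof}

\subsection{The stack of a fan}

Let $\Sigma$ be a stacky fan and write $\Xfr_\sigma=\Xfr_{K_\sigma}$.
By Lemma \ref{lem:opens}(2), these stacks glue to a stack $\Xfr_\Sigma$ in which $\Xfr_\sigma\cap\Xfr_\tau=\Xfr_{\sigma\wedge\tau}$.
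The actions and embeddings of $\Tfr_N$ glue as well.
Over $\Xfr_\sigma\times\Xfr_\tau$, the diagonal of $\Xfr_\Sigma$ is the diagonal of $\Xfr_{\sigma\wedge\tau}$ followed by a product of affine open immersions, so it is affine.
Thus $\Xfr_\Sigma$ is a toric stack.

Gluing \eqref{eq:maps} and \eqref{eq:homotopy} defines $\Xfr_{-}:\StkFan\to\TStk$ on 1-morphisms and 2-morphisms.
The coherence axioms of a 2-functor hold on dense tori, hence everywhere by Lemma \ref{lem:rigid}.

\subsection{Comparison with Nolan's geometrization}

In \cite[\S\S 5.1, 8.1]{Nol}, the $R$-points of the stack of a cone $K$ are the symmetric monoidal functors from a category $\mathcal D_K$, the Gale dual, to $R$-modules.
To define $\mathcal D_K$, one takes the homotopy fiber $E$ of $b:P^\gp\to N$ and forms the Picard groupoid of the dual of $E$.
One then adjoins arrows $\chi\to\chi+\bar q$, additively in $q\in P^\vee$, where $\bar q$ is the pullback of $q$ along $E\to P^\gp$.

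Explicitly, $E$ is $(b,d):P^\gp\oplus N_1\to N_0$ in degrees $0$ and $1$.
We fix signs so that $E\to P^\gp$ is minus the projection.
The terms of $E$ are the cocharacter lattices of $G_K$ and $T_0$.
So the objects of $\mathcal D_K$ are the characters of $G_K$.
Its arrows $\chi\to\chi'$ are the elements of $P^\vee\oplus\Hom(N_0,\ZZ)$, that is, the monomials on $V_K$, which have weight $\chi'-\chi$ under \eqref{eq:action}.

A symmetric monoidal functor on $\mathcal D_K$ is thus a multiplicative family of line bundles indexed by the characters, with a multiplicative family of sections indexed by the monomials.
This is a $G_K$-torsor with an equivariant map to $V_K$, which is a point of $\Xfr_K$.
Nolan's torus action is the tensor product of functors, which corresponds to multiplication in $V_K$ and $G_K$.
A morphism $(u,h)$ over $\phi$ acts on $E$ by $(p,n_1)\mapsto(up,hp+\phi_1n_1)$ and $\phi_0$, and a homotopy acts by $(0,\theta)$.
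These are \eqref{eq:maps} and \eqref{eq:homotopy}.
Both constructions pass to fans by the same gluing, so our functor is Nolan's.

\part{The equivalence}\label{part:equivalence}

\section{Charts on a toric stack}\label{sec:charts}

Let $\Xfr$ be a toric stack with dense stacky torus $\Tfr=\Tfr_N$.

\begin{dfn}
A \emph{chart} of $\Xfr$ is an invariant open $\Ufr\subset\Xfr$ whose inclusion is affine, and which is isomorphic as a toric stack, over the identity of $\Tfr$, to $\Xfr_K$ for some cone $K$ over $N$.
\end{dfn}

\begin{prop}\label{prop:charts}
The charts of $\Xfr$ cover $\Xfr$.
\end{prop}

\subsection{Two general results on stacks}

First, if a torus $T$ acts on an algebraic stack $\Xfr$, then $[\Xfr/T]$ is algebraic and $\Xfr\to[\Xfr/T]$ is a $T$-torsor \cite[Theorem 4.1]{Rom}.
Second, we have the following case of the slice theorem.

\begin{thm}[{\cite[Theorem 1.1]{AHR}}]\label{thm:AHR}
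Let $\Yfr$ be an algebraic stack of finite type over $k$ with affine diagonal, and let $y\in\Yfr(k)$.
Suppose that the identity component $H$ of the group scheme $\Aut(y)$ is linearly reductive.
Then there are an affine scheme $W$ with an action of $H$, a fixed point $w\in W(k)$, and an affine \'etale morphism $[W/H]\to\Yfr$ sending $w$ to $y$.
\end{thm}

\subsection{Constructing a chart}

\begin{proof}[Proof of Proposition \ref{prop:charts}]
It is enough to find a chart containing a given point $\xi\in\Xfr(k)$.

\emph{Step 1: take a slice.}
Let $T_0$ act on $\Xfr$ through $T_0\to\Tfr$, and put $\Yfr=[\Xfr/T_0]$.
This stack is normal and of finite type, and it contains $[\Tfr/T_0]=BT_1$ as a dense open.
The map $\Yfr\to BT_0$ has affine diagonal, since its base change to $\Spec k$ is $\Xfr$.
Hence $\Yfr$ has affine diagonal.

Let $y\in\Yfr(k)$ be the image of $\xi$.
The exact sequence
\[
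1\to\Aut(\xi)\to\Aut(y)\to T_0
\]
shows that the identity component $H$ of $\Aut(y)$ is a connected extension of diagonalizable groups, so it is diagonalizable.\footnote{In characteristic zero, it is a connected solvable group with no nontrivial unipotent elements. In characteristic $p$, it is connected and linearly reductive, and such a group is diagonalizable by Nagata's theorem \cite[IV, \S 3, 3.6]{DG}.}
Theorem \ref{thm:AHR} gives an affine \'etale map $f:\Wfr=[W/H]\to\Yfr$.
Replace $W$ by the connected component of $w$.
Then $\Wfr$ is normal and connected, hence irreducible.

\emph{Step 2: the map $f$ is an open immersion.}
We have $f^{-1}(BT_1)=[Z/T_1]$ for a finite \'etale $k$-scheme $Z$.
The connected group $T_1$ acts trivially on $Z$, so this is a disjoint union of copies of $BT_1$.
There is at least one copy because $f$ is open, and at most one because $\Wfr$ is irreducible.
So $f$ is an isomorphism over $BT_1$.

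The diagonal of $f$ is an open and closed immersion.
Its complement in $\Wfr\times_\Yfr\Wfr$ is \'etale over $\Yfr$, with image disjoint from the dense open $BT_1$, and so is empty.
Thus $f$ is an \'etale monomorphism, that is, an open immersion.

\emph{Step 3: the group $H$ is a torus.}
This is automatic in characteristic zero.
In general, let $\chi$ be a character of $H$ of finite order $n$, and let $L$ be the associated line bundle on $\Wfr$.
As $\Pic(BT_1)$ is torsion-free, $L$ has a trivializing section $\ell$ over $BT_1$.
Its power $\ell^n$ is an invertible function on $BT_1$, hence a nonzero constant.
By normality $\ell$ and $\ell^{-1}$ extend to $\Wfr$.
So $L$ is trivial, and its fiber at the fixed point $w$ shows that $\chi$ is trivial.

\emph{Step 4: the scheme $W$ is a toric variety.}
By Step 3 the map $W\to\Wfr$ is smooth, so $W$ is a normal affine variety.
Lift the base point of $BT_1\subset\Wfr$ to $w_0\in W(k)$.
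The orbit of $w_0$ is open and dense, and its stabilizer is identified with $T_1$.
Since $H$ is commutative, $T_1$ acts trivially on this orbit and therefore on $W$.
Choose a splitting $H=T\times T_1$.
Letting $T$ act through inversion, we see that $W$ is an affine toric variety with torus $T$, base point $w_0$, and a fixed point.
By (T1) there is a sharp toric monoid $P$ with
\[
W=U_P,\qquad w_0=1,\qquad H=T_P\times T_1,\qquad (s,t)\cdot x=s^{-1}x.
\]

\emph{Step 5: return to $\Xfr$.}
Let $\Ufr\subset\Xfr$ be the preimage of $\Wfr$.
It is an invariant open containing $\xi$, and its inclusion is affine.
Pull the $T_0$-torsor $\Ufr\to\Wfr$ back to $U_P$.
By (T4) it becomes $U_P\times T_0$, and we choose the trivialization so that the point over $w_0$ defined by $j(1)$ is $(1,1)$.
An element $g\in H$ acts by
\[
g\cdot(x,z)=(g\cdot x,\ c(g,x)z)
\]
for some morphism $c:H\times U_P\to T_0$.
By (T4) again, $c$ is independent of $x$, so it is a homomorphism $H\to T_0$.

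Over $BT_1=[\{w_0\}/T_1]$, the embedding $j$ identifies our torsor with $[T_0/T_1]\to BT_1$.
By our choice of trivialization, the identification of fibers is $z\mapsto(1,z)$.
It is $T_1$-equivariant, so $c|_{T_1}=d$.
Put $b=c|_{T_P}$ and $K=(P,b)$.
The action of $H$ is then \eqref{eq:action}, and
\[
\Ufr\cong[(U_P\times T_0)/H]=\Xfr_K.
\]
This is an isomorphism of $T_0$-torsors over $\Wfr$, and it matches the two embeddings of $\Tfr$ as maps of $T_0$-torsors.
By Corollary \ref{cor:property} it is an isomorphism of toric stacks over the identity of $\Tfr$.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

Theorem \ref{thm:main} is the conjunction of Propositions \ref{prop:ff} and \ref{prop:es} below.

\subsection{Full faithfulness}

We begin with cones.

\begin{prop}\label{prop:cones}
Let $K$ and $K'$ be cones over $N$ and $N'$, and let $\phi:N\to N'$ be a chain map.
Geometrization is a bijection
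\[
\Hom_\phi(K,K')\to\Hom_\phi(\Xfr_K,\Xfr_{K'}).
\]
\end{prop}

\begin{proof}
Write $V=V_K$ and $G'=G_{K'}$, and let $V^\circ=T_P\times T_0$ be the preimage of $\Tfr_N$ in $V$.
The element $(x,1)\in G_K$ carries $(x,z)\in V^\circ$ to $(1,b(x)z)$.
Hence the composite $V^\circ\to\Tfr_N\to\Tfr_{N'}\to\Xfr_{K'}$ is represented by
\[
g:V^\circ\to V_{K'},\qquad g(x,z)=\big(1,\ \phi_0(b(x)z)\big).
\]
Let $\mathcal E$ be the set of isomorphism classes of extensions of this composite to $V$.
Pullback to $V$ is a map $\Hom_\phi(\Xfr_K,\Xfr_{K'})\to\mathcal E$, and it is injective by Corollary \ref{cor:property} and Lemma \ref{lem:rigid}(2).
It therefore suffices to show that $\Hom_\phi(K,K')\to\mathcal E$ is bijective.

All $G'$-torsors on $V$ are trivial.
So an element of $\mathcal E$ is a pair of morphisms
\[
v:V\to V_{K'},\qquad \gamma:V^\circ\to G',\qquad\text{with }\gamma\cdot v=g\text{ on }V^\circ,
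\]
taken modulo $(v,\gamma)\sim(\delta\cdot v,\gamma\delta^{-1})$ for $\delta\in G'(V)$.
By (T4) we have
\[
G'(V^\circ)=G'(V)\times\Hom(T_P,G').
\]
Each class thus has exactly one representative with $\gamma(x,z)=(u(x),h(x))$ for linear maps $u:P^\gp\to(P')^\gp$ and $h:P^\gp\to N_1'$.
Given $u$ and $h$, the equation $\gamma\cdot v=g$ reads
\[
v(x,z)=\big(u(x),\ (\phi_0b-b'u-d'h)(x)\,\phi_0(z)\big).
\]
By (T3) and (T4), this formula extends from $V^\circ$ to $V$ if and only if $u(P)\subset P'$ and $\phi_0b-b'u-d'h=0$.
The extension is then unique.

We have identified $\mathcal E$ with $\Hom_\phi(K,K')$.
The geometrization \eqref{eq:maps} of $(u,h)$ sends $(x,1)\in G_K$ to $(u(x),h(x))$, so its class in $\mathcal E$ is the one labelled by $(u,h)$.
\end{proof}

\begin{ex}
Take $N=(\ZZ\to0)$ and $K=(\NN,0)$.
Then $\Xfr_K=[\mathbb A^1/\GG_m]\times B\GG_m$ classifies triples $(L,\ell,M)$, where $L$ and $M$ are line bundles and $\ell$ is a section of $L$.
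Its endomorphisms over the identity of $B\GG_m$ are the maps
\[
(L,\ell,M)\mapsto(L^{u},\ell^{u},M\otimes L^{h}),\qquad u\in\NN,\ h\in\ZZ.
\]
So 1-morphisms, unlike 2-morphisms, are not determined on the dense torus.
\end{ex}

\begin{prop}\label{prop:ff}
For all stacky fans $\Sigma$ and $\Sigma'$, the functor $\Map(\Sigma,\Sigma')\to\Map(\Xfr_\Sigma,\Xfr_{\Sigma'})$ is an equivalence.
\end{prop}

\begin{proof}
This functor of groupoids lies over the equivalence of Lemma \ref{lem:tori}, so we may check the claim on fibers.
That is, we must show that each $f\in\Hom_\phi(\Xfr_\Sigma,\Xfr_{\Sigma'})$ comes from a unique $a\in\Hom_\phi(\Sigma,\Sigma')$.

Fix $\sigma\in|\Sigma|$.
The preimages of the $\Xfr_{\sigma'}$ are invariant opens covering $\Xfr_\sigma$.
By Lemma \ref{lem:opens}(1) we have $f(\Xfr_\sigma)\subset\Xfr_{\sigma'}$ for some $\sigma'\in|\Sigma'|$.
The set of such $\sigma'$ is closed under meets, so it has a least element.
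For any $\sigma'$ in this set, Proposition \ref{prop:cones} gives a unique $(u,h):K_\sigma\to K'_{\sigma'}$ inducing $f|_{\Xfr_\sigma}$.
By Lemma \ref{lem:opens}(3), it satisfies \eqref{eq:dense} exactly when $\sigma'$ is the least element.

This leaves exactly one choice for $|a|(\sigma)$ and $a_\sigma$.
The resulting map $|a|$ preserves order by minimality, and the $a_\sigma$ are natural by the injectivity in Proposition \ref{prop:cones}.
The geometrization of $a$ agrees with $f$ on every $\Xfr_\sigma$, so it equals $f$.
\end{proof}

\subsection{Essential surjectivity}

\begin{prop}\label{prop:es}
Every toric stack $\Xfr$ is isomorphic in $\TStk$ to the geometrization of a stacky fan.
\end{prop}

\begin{proof}
Identify the dense stacky torus with some $\Tfr_N$.
Let $|\Sigma|$ be the set of all charts $\Ufr_\sigma$ of $\Xfr$, ordered by inclusion.
For each of them, choose a cone $K_\sigma$ and an isomorphism $\Xfr_{K_\sigma}\cong\Ufr_\sigma$ over the identity of $\Tfr_N$.

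For any two charts, $\Ufr_\sigma\cap\Ufr_\tau$ is a nonempty invariant open of $\Ufr_\sigma$.
Its inclusion in $\Ufr_\sigma$ is affine, being a base change of $\Ufr_\tau\to\Xfr$.
By Lemma \ref{lem:opens}(2) it equals $\Xfr_{K_\sigma|F}$ for some face $F$, and conversely every $\Xfr_{K_\sigma|F}$ is a chart.
So $|\Sigma|$ has meets, and $|\Sigma|_{\le\sigma}$ is the poset of faces of $P_\sigma$.
By Proposition \ref{prop:charts} and quasicompactness, finitely many charts cover $\Xfr$.
Every chart lies in one of these by Lemma \ref{lem:opens}(1), so $|\Sigma|$ is finite.

By Proposition \ref{prop:cones}, each inclusion $\Ufr_\tau\subset\Ufr_\sigma$ comes from a unique morphism $K_\tau\to K_\sigma$.
Uniqueness makes these morphisms compatible with composition.
The same proposition, applied to $\Xfr_{K_\tau}\cong\Xfr_{K_\sigma|F}$ and its inverse, shows that $P_\tau$ maps isomorphically onto the corresponding face $F$.
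Hence $\Sigma$ is a stacky fan.
The isomorphisms $\Xfr_{K_\sigma}\cong\Ufr_\sigma$ respect inclusions and intersections, so they glue to an isomorphism of toric stacks $\Xfr_\Sigma\cong\Xfr$.
\end{proof}

\begin{rmk}
The generic stabilizer of $\Xfr_\Sigma$ is the kernel of $T_1\to T_0$.
It is trivial exactly when $d$ is split injective, that is, when $N$ is equivalent to a single lattice in degree zero.
Restricting Theorem \ref{thm:main} to such fans gives the version stated in the introduction of \cite{Nol}.
\end{rmk}

\end{document}
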